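# The exact complexity of Post embedding problems and lossy channel systems over a fixed alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karandikar and Schmitz proved that lossy rewriting over $p\ge4$ letters is $\mathbf F_{\omega^{p-2}}$-hard and lies in $\mathbf F_{\omega^{p-1}}$, and left this gap open. We close it. For every $p\ge2$, lossy rewriting and the rational and synchronous Post embedding problems are $\mathbf F_{\omega^{p-1}}$-complete. We also determine the role of the number $c$ of channels in a lossy channel system. Reachability is complete for the class defined by the $c$-fold iterate of $F_{\omega^{p-1}}$, far below the bound given by Higman's lemma. For $c\ge2$, termination is strictly harder: it is $\mathbf F_{\omega^{p-1}\cdot c+1}$-complete.

## 1. Problems and results

Fix $p\ge2$. Put $k=p-1$ and $\Sigma=\{0,\dots,k\}$. Write $u\sqsubseteq v$ if $u$ is a scattered subword of $v$.

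Rational relations (Rat) are given by transducers whose transitions each read or write one letter. A rational relation is *1-bld* if related words differ in length by at most 1. It is *synchronous* (Sync) if it is a finite union of length-preserving rational relations, each followed by a regular language on one component. Write $u\,R_\sqsupseteq\,v$ if $u\sqsupseteq u'\,R\,v'\sqsupseteq v$ for some $u',v'$. The problems of [KS13] are:

- **LR** (lossy rewriting): given $R,w,w'$, does some $R_\sqsupseteq$-chain lead from $w$ to $w'$?
- **LT** (lossy termination): given $R,w$, is every $R_\sqsupseteq$-chain from $w$ finite?
- **EP** (embedding): given $R$, is there $(u,v)\in R$ with $u\sqsubseteq v$?

A *lossy channel system* (LCS) has a finite set $Q$ of states and $c$ FIFO channels over $\Sigma$. A transition reads a letter, writes a letter, or only changes the state. Letters may be lost at any time. *Reachability* asks whether one given configuration leads to another. *Termination* asks whether every run from a given configuration has finitely many transitions.

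### Previous bounds

Chambart and Schnoebelen [CS08a] proved $\mathbf F_{\omega^\omega}$-hardness for LCS over unbounded alphabets. The best bounds I know for $p$ letters are as follows.

| Problem | Lower bound | Upper bound |
|---|---|---|
| LR[1-bld], LR[Rat], LT[1-bld] | $\mathbf F_{\omega^{p-2}}$, $p\ge4$ | $\mathbf F_{\omega^{p-1}}$ |
| EP[Rat] | $\mathbf F_{\omega^{p-2}}$, $p\ge4$ | $\mathbf F_{\omega^{p-1}+1}$ |
| EP[Sync] | $\mathbf F_{\omega^{p-3}}$, $p\ge5$ | $\mathbf F_{\omega^{p-1}+1}$ |
| LCS with $c$ channels | $\mathbf F_{\omega^{p-2}}$, $p\ge4$ | $\mathbf F_{\omega^{p-1}\cdot c+1}$ |

The lower bounds come from [KS13, CS08a]. The upper bounds come from the length function theorem of Schmitz and Schnoebelen [SS11]; see also [KS13, KS15]. When $c$ is part of the input, that theorem gives $\mathbf F_{\omega^p}$. Schmitz [S19] closed the analogous gap for lossy counter machines.

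### New results

The classes $\mathbf F_\alpha$ and $\mathbf F^c_\alpha$ are recalled in Section 2. The following theorems hold for every fixed $p\ge2$.

**Theorem 1.** LR[1-bld], LR[Rat], LT[1-bld], EP[Sync] and EP[Rat] are $\mathbf F_{\omega^{p-1}}$-complete.

**Theorem 2.** For each $c\ge1$, reachability in LCS with $c$ channels is $\mathbf F^c_{\omega^{p-1}}$-complete. If $c$ is part of the input, it is $\mathbf F_{\omega^{p-1}+1}$-complete.

**Theorem 3.** For each $c\ge2$, termination of LCS with $c$ channels is $\mathbf F_{\omega^{p-1}\cdot c+1}$-complete. If $c$ is part of the input, it is $\mathbf F_{\omega^p}$-complete.

The new parts are the lower bounds, and the upper bounds for EP and for reachability. These classes form a strict hierarchy [S16, §5]. Hence every additional channel makes reachability strictly harder, yet no number of channels makes up for one additional letter. One-channel termination is not settled here.

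The construction of [KS13] spends one letter on a separator. We use the separator also as the top letter of the ordinal notation, and keep count of its occurrences. With several channels, each channel supplies the counters that do this counting for the next one. The matching upper bound adapts Rackoff's argument for vector addition systems [R78].

## 2. Preliminaries

### Fast-growing classes

We follow [S16]. For ordinals below $\omega^\omega$ in Cantor normal form,
$$F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{n+1}(n),\qquad F_{\alpha+\omega^{j+1}}(n)=F_{\alpha+\omega^j(n+1)}(n).$$
Each $F_\alpha$ is strictly increasing, and $F_\alpha(n)>n$. Induction on $\beta$ shows that $F_\delta(n)\le F_\beta(n)$ whenever $\delta\le\beta$ and all coefficients of $\delta$ are at most $n$. Put $\Phi=F_{\omega^k}$.

For $\alpha\ge\omega$, the class $\mathscr F_{<\alpha}$ consists of the functions computable in time bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. Each of them is eventually below $F_\alpha$. Define
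$$\mathbf F_\alpha^c=\bigcup_{f\in\mathscr F_{<\alpha}}\mathrm{DTIME}\big(F_\alpha^c(f(n))\big),\qquad \mathbf F_\alpha=\mathbf F^1_\alpha .$$
Hardness refers to many-one reductions in $\mathscr F_{<\alpha}$. We take all bounding functions to be strictly increasing.

**Lemma 4.** Suppose that $\alpha=\omega^j$ with $j\ge1$ and $e\in\mathscr F_{<\alpha}$, or that $\alpha>\omega$ is a successor and $e$ is elementary. Then $e(F_\alpha(n))\le F_\alpha(n+1)$ for all large $n$.

*Proof.* In the first case, $e$ is eventually below some $F_\delta$ with $\delta<\alpha$. For $\beta=\omega^{j-1}(n+1)$ and large $n$,
$$F_\alpha(n+1)\ge F_{\beta+1}(n+1)\ge F_\beta(F_\beta(n))\ge F_\delta(F_\alpha(n)).$$
If $\alpha=\beta+1$, then $F_\alpha(n+1)\ge F_\beta(F_\alpha(n))$, and $F_\beta$ eventually dominates $e$. ∎

In particular, $e(F^c_\alpha(n))\le F^c_\alpha(n+1)$ for large $n$, uniformly in $c$. So elementary overheads in running time are harmless.

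### Bad sequences

Order tuples of words componentwise. For configurations, $\gamma\le\gamma'$ also requires equal states. A sequence is *bad* if there are no $i<j$ with $\gamma_i\le\gamma_j$. We use the length function theorem of [SS11, §5], expressed in terms of $F_\alpha$ by [S16, §4 and Appendix A].

**Fact 5.** Fix $p\ge2$ and $c\ge1$, and let $\alpha=\omega^{p-1}\cdot c$. There is $f\in\mathscr F_{<\alpha}$ with the following property. If $\gamma_0,\gamma_1,\dots$ is a bad sequence in $(\Sigma^*)^c$, and the words of $\gamma_i$ have length at most $n^{i+1}$, then the sequence has at most $F_\alpha(f(n))$ terms.

### Counter machines

A *Minsky machine* has counters, initially zero, with increments, decrements and zero tests. It *accepts with budget $N$* if it can reach its final state while every counter stays in $[0,N]$. It is *clocked* if some counter is never decremented and is incremented on every cycle of the control graph.

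**Lemma 6.** For $\alpha$ as in Lemma 4 and $c\ge1$, the following problem is $\mathbf F^c_\alpha$-hard. The input is a clocked Minsky machine $M$ and a unary number $n$, with the promise that if $M$ accepts at all, it does so with budget $F^c_\alpha(n)$. The question is whether $M$ accepts.

*Proof.* A Turing machine running for $F^c_\alpha(f(m))$ steps on an input of size $m$ is simulated by a Minsky machine with elementary overhead. Add a step counter. By Lemma 4 we may take $n=f(m)+O(1)$. ∎

### Blocks and tags

The *blocks* of $x\in\Sigma^*$ are the $k$-free words $x_0,\dots,x_r$ with $x=x_0kx_1\cdots kx_r$. For an element $\sigma$ of a finite set numbered $1,\dots,Z$, let $\mathrm{tag}(\sigma)=0^\sigma k\,0^{Z-\sigma}k$. We use the following observation throughout.

> **(B)** If $u\sqsubseteq v$ and $|u|_k=|v|_k$, the embedding matches the letters $k$ in order. Thus each block of $u$ embeds in the corresponding block of $v$. If both words begin with tags, the tags are equal.

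## 3. Upper bounds

Call a word *$N$-universal* if every word of length at most $N$ embeds in it.

**Lemma 7.** Let $|Q|,r\le N$. Consider the tuples $\gamma=(q,w_1,\dots,w_r)$ with $q\in Q$ and no $w_j$ being $N$-universal. There is a map $\pi$ from these tuples to $\Sigma^*$ such that:

- $\pi(\gamma)\sqsubseteq\pi(\gamma')$ implies $\gamma\le\gamma'$;
- $|\pi(\gamma)|\le e(N)+\sum_j|w_j|$, for a fixed elementary function $e$.

*Proof.* Cut $w_j$ greedily into shortest factors containing every letter, followed by a remainder that misses a letter. (This is Hébrard's arch factorisation.) There are fewer than $N$ full factors. Split off the last letter of each. Since $p\ge2$, after adding empty factors we have written $w_j$ as a product of exactly $2N$ factors, each missing a letter.

Let $v_1,\dots,v_D$, with $D=2Nr$, list all these factors, and let $b_i$ be a letter missing from $v_i$. Obtain the $k$-free word $v_i'$ from $v_i$ by exchanging $b_i$ and $k$. Put
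$$\pi(\gamma)=\mathrm{tag}(q,b_1,\dots,b_D)\,v_1'k\cdots v_D'k .$$
By (B), an embedding between two such words forces the same state, the same exchanges, and embeddings between corresponding factors. ∎

### 3.1 Reachability

Consider an instance of size $n$, with system $S$ and target $\tau$. For a set $I$ of channels, let $S_I$ be the system that keeps only the channels in $I$; reads and writes on the others become plain state changes. Let $d_I(\gamma)$ be the least number of transitions that $S_I$ needs to get from $\gamma$ to the projection of $\tau$. Because of losses, $\gamma\le\gamma'$ implies $d_I(\gamma')\le d_I(\gamma)$.

Let $\ell_j$ be the supremum of the finite values $d_I(\gamma)$, over all $\gamma$ and all $I$ with $|I|\le j$. Clearly $\ell_0\le n$. We claim that there is $g\in\mathscr F_{<\omega^k}$, depending only on $p$, with
$$\ell_j+n\le\Phi\big(g(\ell_{j-1}+n)\big).\tag{1}$$

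Let $|I|=j$, and take a shortest run from some $\gamma$, with transitions $\theta_L,\dots,\theta_1$ in this order. Let $\gamma_0$ be the projected target. Let $\gamma_i$ be the least configuration from which $\theta_i$ and losses lead to $\gamma_{i-1}$. Explicitly, for a read of $a$ we prepend $a$ to the channel, and for a write of $a$ we remove its last letter if that letter is $a$. The words of $\gamma_i$ have length at most $n+i$.

We have $\gamma_L\le\gamma$ and $d_I(\gamma_i)\le i$. Since $L\le(L-i)+d_I(\gamma_i)$, in fact $d_I(\gamma_i)=i$. Hence $\gamma_0,\dots,\gamma_L$ is bad.

Put $N=\ell_{j-1}+n$, and suppose channel $s$ of $\gamma_i$ is $N$-universal. In $S_{I\setminus\{s\}}$, the projection of $\gamma_i$ reaches the target by at most $\ell_{j-1}$ transitions. Let $u$ be the word that these transitions would read from $s$, and let $y$ be the target content of $s$. Then $|uy|\le N$. So $S_I$ can first reduce channel $s$ to $uy$ by losses, and then perform the same transitions, losing whatever they write on $s$. Thus $i\le\ell_{j-1}$.

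Lemma 7 therefore applies to every $\gamma_i$ with $i>\ell_{j-1}$. The images form a bad sequence of *single words*, whose $t$-th term has length at most $e(N)+N(N+1+t)$. Fact 5 with $c=1$ gives (1).

Let $g'=g+1$. By Lemma 4, $g'(\Phi(g(m)))\le\Phi(g'(m))$ for large $m$. Induction on $c$ now gives
$$\ell_c+n\le(\Phi\circ g)^c(2n)\le\Phi^c(g'(2n))$$
for all $n$ above a threshold independent of $c$.

The usual backward algorithm computes the minimal configurations at distance at most $i$ from $\tau$, for $i=0,1,\dots$, until they stabilise. It takes time elementary in $\ell_c+n$. Reachability is therefore in $\mathbf F^c_{\omega^k}$ for fixed $c$. Since $\Phi^c(m)\le F_{\omega^k+1}(m)$ for $c\le m$, it is in $\mathbf F_{\omega^k+1}$ in general.

### 3.2 EP, LR and LT

We reduce EP to one-channel reachability over the same alphabet, in the spirit of the reduction to "direct" embedding problems in [CS08b].

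View the transducer as an LCS $S^+$, in which input letters are read from the channel and output letters are written to it. Let $S^-$ be the same system with all edges reversed. Write $q\leadsto q'$ if $(q,\varepsilon)$ reaches $(q',\varepsilon)$ in $S^+$, or $(q',\varepsilon)$ reaches $(q,\varepsilon)$ in $S^-$. In either case the transducer has a path from $q$ to $q'$ whose input embeds in its output. So a $\leadsto$-path from an initial to a final state yields a solution.

Conversely, fix an accepting path and an embedding of its input into its output. Let $a_t$ be the position on the path of the $t$-th input letter, and $b_t$ the position of its image. Both increase with $t$. Whenever $a_t-b_t$ and $a_{t+1}-b_{t+1}$ have opposite signs, we have $\max(a_t,b_t)<\min(a_{t+1},b_{t+1})$, and we cut the path between these two positions. Within each piece the sign is constant. Losing the unmatched output letters turns the piece into a run of $S^+$, or a reversed run of $S^-$, between empty channels.

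Thus $2|Q|^2$ reachability queries decide EP[Rat], which is therefore in $\mathbf F_{\omega^k}$.

LR[Rat] is in $\mathbf F_{\omega^k}$ by [KS13, Proposition 3]. For LT[1-bld], a chain that is not bad can be closed into a cycle. It therefore suffices to explore chains until they stop being bad, and Fact 5 bounds the depth.

### 3.3 Termination

Likewise, it suffices to bound the length $L$ of a bad run $\gamma_0,\gamma_1,\dots$ of an instance of size $n$. The words of $\gamma_i$ have length at most $n+i$.

If $c$ is part of the input, join $\mathrm{tag}(q)$ and the channel contents with a fresh separator. Fact 5 for $p+1$ letters gives membership in $\mathbf F_{\omega^p}$.

For fixed $c$, let $\alpha=\omega^k\cdot c$. Let $t$ be a position where a state first occurs. Let $t'$ be the next such position, or $L$ if there is none. For $t<i<t'$, the configuration $\gamma_i$ has the same state as one of $\gamma_0,\dots,\gamma_t$ but is not above it. So some word of $\gamma_i$ is not $(n+t)$-universal.

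Use Lemma 7 to pack this word, its channel index and the state into one word, and keep the other $c-1$ words in order. This gives a bad sequence in $(\Sigma^*)^c$. By Fact 5, $n+t'\le F_\alpha^2(n+t)$ for large $n$. Hence $L\le F_\alpha^{2n}(n)\le F_{\alpha+1}(2n)$, and termination is in $\mathbf F_{\alpha+1}$.

## 4. Hardy computations on words

We use a notation system in which every word is valid. It is the recursive path order on strings; compare Touzet's simulation of Hardy functions by string rewriting [T02]. This section applies to any alphabet $\{0,\dots,j\}$.

Order $0^*$ by length. For $j\ge1$, write $x=x_0jx_1\cdots jx_r$ and $y=y_0jy_1\cdots jy_s$ with blocks over $\{0,\dots,j-1\}$. Put $x\prec y$ if $r<s$, or if $r=s$ and $x_t\prec y_t$ at the *largest* index $t$ where the blocks differ. By induction this is a well-order, and it extends the order on the smaller alphabet.

A *limit* is a word that starts with a positive letter. Write it as $x=wiz$, where $wi$ is its longest nonincreasing prefix of positive letters. Define
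$$x[m]=\begin{cases}w\,(i-1)^m\,i\,z'&\text{if }z=0z',\\ w\,(i-1)^m\,z&\text{if $z$ is empty or starts with a letter }>i.\end{cases}\tag{2}$$
In both cases $|x[m]|=|x|+m-1$.

**Lemma 8.**

(a) Deleting a letter, or replacing it by a smaller letter, gives a $\prec$-smaller word.

(b) The word $0x$ is the immediate successor of $x$.

(c) If $x$ is a limit, then $x[m]\prec x$. Moreover, $x[m]\preceq y\prec x$ implies $x[m]\sqsubseteq y$.

*Proof.* Induct on $j$; the case $j=0$ is clear. In (a), either the number of letters $j$ drops or one block decreases. In (b), the least significant block is replaced by its immediate successor.

For (c), note that a block $\succeq(j-1)^m$ contains at least $m$ letters $j-1$. There are three cases, and in each it is immediate that $x[m]\prec x$.

1. *All blocks are empty.* Then $x=j^r$ and $x[m]=j^{r-1}(j-1)^m$. The word $y$ has $r-1$ letters $j$, and its last block is $\succeq(j-1)^m$.
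2. *The first nonempty block is $x_t=0u$.* Then $t\ge1$. The word $x[m]$ is obtained by replacing block $t$ by $u$ and block $t-1$ by $(j-1)^m$. The word $y$ agrees with $x$ above block $t$. Since the lower blocks of $x$ are empty, $u\preceq y_t\prec0u$. So $y_t=u$, and $y_{t-1}\succeq(j-1)^m$.
3. *The first nonempty block $x_t$ is a limit.* Then $x[m]$ is obtained by replacing $x_t$ by $x_t[m]$. Again $y$ agrees with $x$ above block $t$, and $x_t[m]\preceq y_t\prec x_t$. By induction $x_t[m]\sqsubseteq y_t$.

In each case $x[m]$ embeds in $y$ block by block. ∎

The *Hardy steps* are
$$(0x,n)\to(x,n+1),\qquad (x,n)\to(x[n+2],n)\quad\text{for a limit }x.$$
They decrease the word, so they lead from $(x,n)$ to a unique pair $(\varepsilon,h(x,n))$. The value $h$ is invariant under steps, and $h(x,n)\ge n$.

**Lemma 9.** If $y\preceq x$, $m\le n$ and $|y|\le|x|+n$, then $h(y,m)\le h(x,n)$. In particular, this holds when $y\sqsubseteq x$ and $m\le n$.

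*Proof.* Induct on $x$. The case $x=\varepsilon$ is clear. If $y=x\neq\varepsilon$, take one step on both sides and apply the induction hypothesis; for limits use $x[m+2]\sqsubseteq x[n+2]$.

Now let $y\prec x$. If $x=0x'$, then $y\preceq x'$ and $|y|\le|x'|+n+1$, so $h(y,m)\le h(x',n+1)=h(x,n)$. If $x$ is a limit, then $|y|<|x[n+2]|$, so $y\prec x[n+2]$ by Lemma 8(c). Hence $h(y,m)\le h(x[n+2],n)=h(x,n)$. ∎

**Lemma 10.** Let $w=i_1\cdots i_r$ be a nonincreasing word of positive letters, and put $\beta(w)=\omega^{i_1-1}+\dots+\omega^{i_r-1}$. For all $z$ and $n$,
$$h(w0z,n)\ge h\big(wz,F_{\beta(w)}(n)\big).$$

*Proof.* Induct on $\beta(w)$. For $w=\varepsilon$ there is equality. For $w=ui$, the left side equals $h(u(i-1)^{n+2}iz,n)$.

If $i=1$, apply the hypothesis for $u$ a total of $n+2$ times, and then Lemma 9.

If $i>1$, put $u'=u(i-1)^{n+1}$. Replace the last inserted letter $i-1$ by $0$. Lemmas 8(a) and 9 and the hypothesis for $u'$ give
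$$h(w0z,n)\ge h(u'0iz,n)\ge h\big(u'iz,F_{\beta(u')}(n)\big).$$
Finally, $F_{\beta(u')}(n)=F_{\beta(w)}(n)$ and $wz\sqsubseteq u'iz$. ∎

Define $\Psi(n)=h(k^n,n)$. This function is nondecreasing, and
$$\Psi(n+2)\ge h(k^{n+1}0,n+2)\ge F_{\omega^{k-1}(n+1)}(n+2)\ge\Phi(n)+2.$$
Consequently
$$\Psi^c(n+2)\ge\Phi^c(n)\quad\text{for all }c.\tag{3}$$

## 5. Lower bounds for Theorems 1 and 2

### 5.1 A program with emptiness tests

An *extended machine* is a Minsky machine that may also test whether a counter equals the budget, and may use lossy channels over $\Sigma$, initially empty. A *program* is an LCS in which some channels, called *registers*, can be tested for emptiness. Registers are lossy too.

Given an extended machine $M$ with $d\ge1$ counters, we build a program $P_M$. It follows the scheme of [CS08a, KS13]: compute a budget, simulate, and undo the computation. It has the channels of $M$, and registers $X,Y,X',Y'$ and $C_i,\bar C_i$ for $1\le i\le d$.

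By (2), the relation
$$\{(x,0^n;\,y,0^m):(x,n)\to(y,m)\}$$
is recognised by a one-way four-tape automaton. For a limit step, the automaton copies $w$ while checking its form, writes one letter $i-1$ for each $0$ that it copies, and copies the suffix, with boundedly many other operations. Every cycle uses both an input tape and an output tape.

A *forward pass* does the following:

- run this automaton, reading from $X,Y$ and writing to $X',Y'$;
- test that $X,Y$ are empty;
- move $X',Y'$ letter by letter to $X,Y$, and test that $X',Y'$ are empty.

A *backward pass* does the same for the inverse relation.

The words read by the automaton are subwords of the old contents, and the new contents are subwords of the words it writes. By Lemma 9, **no pass increases $h(X,|Y|)$**. Neither does a loss between passes.

The program $P_M$ has five phases, after which it enters its final state.

1. Perform any number of forward passes.
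2. Test that $X$ is empty. Repeatedly read a $0$ from $Y$ and write a $0$ to every $\bar C_i$. Test that $Y$ is empty.
3. Simulate $M$ from its initial to its final state. An increment moves a $0$ from $\bar C_i$ to $C_i$, and a decrement moves one back. Zero tests and budget tests are emptiness tests on $C_i$ and $\bar C_i$ respectively. Channel operations are unchanged.
4. Repeat the following: for each $i$ read a $0$ from $C_i$ or $\bar C_i$, and then write one $0$ to $Y$.
5. Perform any number of backward passes.

Say that $P_M$ *accepts $n$* if, started with $X=k^n$, $Y=0^n$ and everything else empty, it can reach its final state with these same contents.

**Lemma 11.**

(a) If $P_M$ accepts $n$, then $M$ accepts with budget $\Psi(n)$.

(b) If $M$ accepts with budget $\Psi(n)$, then $P_M$ accepts $n$ by a run in which no register loses a letter or holds more than $n$ letters $k$.

(c) If $M$ is a clocked Minsky machine, then $P_M$ has no infinite run from its starting configuration.

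*Proof.* (a) Let $N$ and $N'$ be the numbers of iterations in phases 2 and 4. Phase 1 gives $N\le\Psi(n)$. Counting letters gives $N'\le N$. Phase 5 gives $\Psi(n)\le h(\varepsilon,N')=N'$. So $N=N'=\Psi(n)$, and no letter was lost from any $C_i$ or $\bar C_i$. Phase 3 was therefore a faithful simulation with budget $\Psi(n)$.

(b) Perform the whole Hardy computation from $(k^n,n)$, simulate $M$, and reverse the computation. Hardy steps never increase the number of letters $k$.

(c) Each pass is finite, because its loops consume registers that they do not write. The same holds for phases 2 and 4. A forward pass decreases $X$ in the order $\prec$, and a backward pass decreases $|X|+2|Y|$. Every cycle of phase 3 reads from the register $\bar C_i$ of the clock, which that phase never writes. ∎

### 5.2 Proof of Theorem 1

Consider any program with $s$ registers and no other channels, and a bound $n$. For a configuration $\gamma=(q,w_1,\dots,w_s)$ with $t_j:=|w_j|_k\le n$ for all $j$, put
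$$E(\gamma)=\mathrm{tag}(q,t_1,\dots,t_s)\;w_1k^{\,n+1-t_1}\cdots w_sk^{\,n+1-t_s}.$$
Every such word ends in $k$ and contains exactly $2+s(n+1)$ letters $k$. By (B),
$$E(\gamma)\sqsubseteq E(\gamma')\quad\text{implies}\quad\gamma\le\gamma'.\tag{4}$$

Let $T$ consist of the pairs $(E(\gamma),E(\gamma'))$ such that one transition, without losses, leads from $\gamma$ to $\gamma'$. A transducer can remember the tag, locate the registers by counting letters $k$, and make the required edit. Each transition changes the length by a fixed amount in $\{-1,0,1\}$. So $T$ is rational and 1-bld, and it can be built in elementary time. By (4), every $T_\sqsupseteq$-chain describes a lossy run of the program.

Take $(M,n_0)$ from Lemma 6 for $\mathbf F_{\omega^k}$, and put $n=n_0+2$. Build $T$ for $P_M$. Let $w$ and $w'$ encode the starting and accepting configurations. They are distinct and have equal length.

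**LR.** By (3), (4) and Lemma 11, a $T_\sqsupseteq$-chain from $w$ to $w'$ exists if and only if $M$ accepts. In that case there is even a $T$-chain.

**LT.** By Lemma 11(c), the relation $T\cup\{(w',w')\}$ has an infinite lossy chain from $w$ if and only if $M$ accepts. The class $\mathbf F_{\omega^k}$ is closed under complement.

**EP.** We adapt the reduction of [KS13], padding with the existing letter $0$. Define
$$\hat T=\{(u0^ak,\;v0^bk): u\,T\,v,\ |u|+a=|v|+b\},$$
$$R=(w'k,\varepsilon)\cdot\hat T^+\cdot(\varepsilon,w0)\cdot(\varepsilon,0^*k),$$
where products and $^+$ refer to concatenation. The product of the first three factors is rational and length-preserving, so $R$ is synchronous. Its pairs have the form
$$\big(w'k\;\hat u_{\ell-1}\cdots\hat u_0,\ \ \hat v_\ell\cdots\hat v_1\;w0^bk\big),$$
where $u_{i-1}\,T\,v_i$ and hats denote padding.

Each side has $\ell+1$ factors. All these factors end in $k$ and contain equally many letters $k$. By (B), an embedding of the left side in the right side gives $w'\sqsubseteq v_\ell$, $u_i\sqsubseteq v_i$ for $0<i<\ell$, and $u_0\sqsubseteq w$. This is a lossy chain from $w$ to $w'$. Conversely, padding all words of a $T$-chain to a sufficiently large common length gives a solution.

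Together with Section 3.2, this proves Theorem 1. ∎

### 5.3 Proof of Theorem 2

We bootstrap in the manner of Lipton [L76]: small counters and one more channel simulate large counters.

**Lemma 12.** From an extended machine $M$ with $c$ channels one can compute, in polynomial time, an extended machine $M'$ with $c+1$ channels such that, for every $n$,
$$M'\text{ accepts with budget }n\iff M\text{ accepts with budget }\Psi(n).$$

*Proof.* The machine $M'$ simulates $P_M$. Its new channel holds the $s$ registers as $w_1k\,w_2k\cdots w_sk$, with $X$ and $Y$ first. It has counters $t_j$ for the numbers $|w_j|_k$, and one scratch counter. Using budget tests to count to $n$, it begins by writing $k^nk\,0^nk\,k^{s-2}$ and setting $t_1=n$.

Each register operation is simulated by one *rotation*. For $j=1,\dots,s$, the machine reads and rewrites letters up to and including the $(t_j+1)$-th letter $k$. It uses the scratch counter to restore $t_j$ afterwards. For the register $j$ concerned, the procedure changes as follows.

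- To read $a$, first read $a$ without rewriting it, and decrement $t_j$ if $a=k$.
- To write $a$, write it just before the closing $k$, and afterwards increment $t_j$ if $a=k$.
- To test emptiness, require that $t_j=0$ and that the first letter read is $k$.

When $P_M$ is in its final state, $M'$ checks that $t_1=n$ and that the other $t_j$ are zero. It then reads $k^nk\,0^nk\,k^{s-2}$ without writing, and accepts.

The run of Lemma 11(b) can be simulated with budget $n$. Conversely, consider an accepting run of $M'$. Between rotations, the number of letters $k$ written on the new channel minus the number read from it is $s+\sum_jt_j$. The final check reads exactly that many more. Hence **no letter $k$ was ever lost** from this channel.

Each rotation therefore reads exactly what remains of the previously written word, and finds the separators in the right places. So the run describes a lossy run of $P_M$ accepting $n$, and Lemma 11(a) applies. ∎

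Take $(M,n)$ from Lemma 6 for $\mathbf F^c_{\omega^k}$. By (3), $M$ accepts if and only if it accepts with budget $\Psi^c(n+2)$. Applying Lemma 12 $c$ times gives an equivalent machine with $c$ channels and budget $n+2$. Store its counters in the control state. The result is an ordinary LCS, which can reach a final state with empty channels if and only if $M$ accepts. Its final states can be merged into one.

The construction is elementary in $|M|+n+c$. Since $F_{\omega^k+1}(n)=\Phi^{n+1}(n)$, the choice $c=n+1$ gives $\mathbf F_{\omega^k+1}$-hardness when $c$ is part of the input. Together with Section 3.1, this proves Theorem 2. ∎

## 6. Lower bound for Theorem 3

For termination we need not detect errors. It is enough that they eventually stop in every infinite run.

### 6.1 Frames

For a word $x$ with blocks $x_0,\dots,x_r$, define its *frame*
$$\langle x\rangle=0x_0k\;0x_1k\cdots0x_rk\;k .$$
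A frame starts with $0$, and the factor $kk$ occurs in it only as a suffix.

**Lemma 13.** Suppose a channel, with arbitrary initial content, undergoes only losses and an infinite sequence of successive *visits*. Visit $t$ reads $\langle u_t\rangle$ and writes $\langle v_t\rangle$, in any interleaving, and $|v_t|_k\le|u_t|_k$. Then there is $D\ge0$ such that $u_{t+D}\sqsubseteq v_t$ for all large $t$.

*Proof.* The number of letters $k$ in the channel between visits is nonincreasing. From some point on it is a constant $K$, and no $k$ is lost.

For any later $t$, the last two letters of $\langle v_t\rangle$ are eventually read, one directly after the other. In the stream of letters read, $kk$ occurs only at the ends of frames. So these two letters end the frame read by some visit $\rho(t)$.

The function $\rho$ is strictly increasing. Every visit reads a $k$, so $t\le\rho(t)\le t+K$. Thus $\rho(t)-t$ is eventually a constant $D$. From then on, visit $t+D$ reads exactly the surviving letters of $\langle v_t\rangle$, and these include all its letters $k$. Apply (B). ∎

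Fix $c\ge2$ and number the channels $0,\dots,c-1$. Take $(M,n)$ from Lemma 6 for $\alpha=\omega^k\cdot c+1$, and put $N=F_\alpha(n)$. We build an LCS with two stages. The first always terminates but can produce a very long word. The second can run forever only if $M$ accepts.

### 6.2 The second stage

We use Mayr's restarting technique [M03]. Let $P^\circ$ be the program with registers $C_i,\bar C_i$ ($1\le i\le d$) that repeats the following forever:

- move each $C_i$ to $\bar C_i$ and test that $C_i$ is empty;
- simulate $M$ to acceptance as in phase 3.

Each iteration is finite, because $M$ is clocked. The total length of the registers does not increase from one iteration to the next. So an infinite run, from any configuration, contains an iteration without losses, and then $M$ accepts.

Let $E$ and $T$ be as in Section 5.2, for $P^\circ$ with bound $0$. Let $z_m$ encode the start of an iteration with all $C_i$ empty and all $\bar C_i=0^m$. If $M$ accepts, there is an infinite $T$-chain from $z_N$. If any infinite $T_\sqsupseteq$-chain exists, then $M$ accepts.

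The second stage of the LCS repeats two actions.

- Run a trim transducer that reads $\langle u\rangle$ from channel 1 and writes $\langle v\rangle$ to channel 0, for some $u\,T\,v$.
- Move any number of letters from channel 0 to channel 1.

Both actions are finite. For the first, note that each input has finitely many outputs, so the transducer has no cycle that only writes.

The content of channel 1 followed by the content of channel 0 behaves as a single lossy channel, which the moves leave unchanged. By Lemma 13, an infinite run gives an infinite chain
$$u_t\;T\;v_t\sqsupseteq u_{t+D}\;T\;v_{t+D}\sqsupseteq\cdots .$$
So, whatever the initial contents, this stage runs forever only if $M$ accepts. If $M$ accepts, it can run forever from $\langle z_N\rangle$ in channel 1.

### 6.3 The first stage

The control holds a number $b$, initially $c+n+1$. Channel 0 initially holds $0^{m_0}\langle k\rangle$, with $m_0$ chosen below. The other channels hold $\langle k\rangle$.

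A *round* visits channels $c-1,\dots,0$ in this order. To *pay* means to read one $0$ from the previously visited channel (channel 0 for the very first visit). Since $c\ge2$, this is never the channel being visited.

A visit first repeats "pay, then write four letters $0$" any number of times. It then runs a transducer that reads $\langle kx\rangle$ and writes $\langle ky\rangle$, paying once for each letter read or written. There are three modes, each a rational relation:

- *copy*: $y=x$;
- *lower*: $x=0y$, or $x$ is a limit and $y=x[m]$ for some $m$;
- *free*: $x$ and $y$ are arbitrary.

A round is of one of two kinds. Either it decrements $b$, which must be positive, and makes only free visits. Or it makes zero or more copy visits, then one lowering visit, and then only free visits.

After any round the system may write an arbitrary word on channel 1, paying from channel 0 for each letter, and enter the second stage.

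**The first stage terminates.** Each visit is finite, since it consumes a channel that it does not write. The final writing is finite for the same reason.

Suppose there were infinitely many rounds. Eventually $b$ is constant. Let $j$ be the largest channel lowered infinitely often. Eventually every visit to $j$ is a copy or a lowering. The $t$-th such visit reads $\langle kx_t\rangle$ and writes $0^m\langle ky_t\rangle=\langle0^mky_t\rangle$ for some $m$. Here $y_t\preceq x_t$, and so $|y_t|_k\le|x_t|_k$.

Payments from channel $j$ can be regarded as losses. Lemma 13 gives $x_{t+D}\sqsubseteq y_t$, and hence
$$x_{t+D}\preceq y_t\preceq x_t$$
for all large $t$. The second inequality is strict infinitely often. For $D=0$ this is absurd. For $D>0$ it gives an infinite descent along a residue class modulo $D$, which is impossible.

**The first stage can produce $\langle z_N\rangle$.** Let $\top=k+1$. Consider the Hardy computation $(W_t,n_t)_{0\le t\le L}$ over $\{0,\dots,\top\}$ starting from $(\top^c0^{n+1},n)$. Applying Lemma 10 $n+1$ times gives
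$$n_L\ge F_{\omega^k\cdot c}^{\,n+1}(n)=N.$$
Therefore $L\ge N-n$.

Split $W_t$ at the letters $\top$ into blocks $x_0,\dots,x_c\in\Sigma^*$, taking missing blocks to be empty. Since $W_t\preceq W_0$, we have $x_c\in0^*$. Represent $W_t$ by $\langle kx_j\rangle$ in channel $j$ for each $j<c$, and by $b=|W_t|_\top+|x_c|$.

By the three cases in the proof of Lemma 8, and the successor case, a Hardy step does one of two things. It decreases $b$ by one, or it lowers a block $x_j$ with $j<c$ while preserving $b$ and all higher blocks. So each step is a legal round, provided the payments can be made.

Put $\mu_t=|W_t|+n_t+1$. Then $\mu_{t+1}\le2\mu_t$. The transducer in a visit of round $t$ costs at most $2|x|+2|y|+10\le16\mu_t$. Suppose the previously visited channel has an even number $m\ge32\mu_t$ of spare leading zeros. Half of them buy $2m$ spare zeros for the visited channel. The other half cover the transducer, and any surplus is lost. Thus the supply doubles at every visit.

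Choose an even
$$m_0\ge32\mu_0+|\langle z_0\rangle|+d(n+1).$$
Then all $L$ rounds can be performed, and the number of spare zeros left in channel 0 is at least
$$2^Lm_0\ge(N-n+1)\,m_0\ge|\langle z_0\rangle|+dN=|\langle z_N\rangle|.$$
The system can now write $\langle z_N\rangle$ on channel 1 and lose everything else.

Hence the LCS has an infinite run if and only if $M$ accepts. The construction is elementary in $|M|+n+c$, which proves $\mathbf F_{\omega^k\cdot c+1}$-hardness. For $c=n+1$ we have $F_{\omega^p}(n)\le F_{\omega^k\cdot c+1}(n)$, which gives $\mathbf F_{\omega^p}$-hardness when $c$ is part of the input. Together with Section 3.3, this proves Theorem 3. ∎
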